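\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pl}{\partial}
\newcommand{\bpl}{\bar\partial}
\newcommand{\bD}{\bar D}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Connection Laplacians in two dimensions]
{A Short Proof of Identification for Connection Laplacians in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Albin, Guillarmou, Tzou and Uhlmann: on a
compact Riemann surface with boundary, a Hermitian connection $\nabla$ and a matrix
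potential $V$ are determined up to gauge by the Cauchy data of $\nabla^*\nabla+V$.
The proof takes weak limits of solutions whose amplitudes have simple poles at the
critical points of the phase. It uses neither boundary determination nor stationary
phase, and it applies to H\"older continuous connections and bounded potentials.
\end{abstract}
\maketitle

\section*{Introduction}

This note gives a direct proof of the main theorem of Albin-Guillarmou-Tzou-Uhlmann
\cite{AGTU}, under weaker regularity assumptions. One family of solutions, modelled on
an explicit harmonic function, identifies first the connection and then the potential.

\subsection{Connection Laplacians with potential on surfaces}
Throughout, $M$ is a compact connected Riemann surface with non-empty smooth boundary
and a smooth conformal metric, and $E\to M$ is a smooth Hermitian bundle of rank $n$.
A continuous Hermitian connection $\nabla$ and a potential $V\in L^\infty(M,\End(E))$
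give an operator $L+V$, with $L:=\nabla^*\nabla$, and a Cauchy data space
\[
\mc{C}_{L+V}:=\{(u,\nabla_\nu u)|_{\pl M}\ ;\ u\in H^1(M,E),\ (L+V)u=0\}.
\]
As usual, the inward normal derivative is the element of $H^{-1/2}(\pl M,E)$ defined by
\begin{equation}\label{green}
-\int_{\pl M}\cjg\nabla_\nu u,v\cjd
=\int_M\big(\cjg\nabla u,\nabla v\cjd+\cjg Vu,v\cjd\big)\,d{\rm vol},
\qquad v\in H^1(M,E).
\end{equation}
This formula shows that $(\nabla,V)$ and $(F^{-1}\nabla F,F^{-1}VF)$ have the same
Cauchy data whenever $F\in C^1(M,\End(E))$ is unitary and $F|_{\pl M}=\Id$. There is no
other ambiguity.

\begin{theorem}\label{main}
For $j=1,2$, let $\nabla_j$ be a Hermitian connection on $E$ of class $C^\alpha$,
$0<\alpha<1$, let $V_j\in L^\infty(M,\End(E))$, and set $L_j=\nabla_j^*\nabla_j$.
If $\mc{C}_{L_1+V_1}=\mc{C}_{L_2+V_2}$, then
\[
\nabla_1=F^{-1}\nabla_2F,\qquad V_1=F^{-1}V_2F
\]
for some unitary $F\in C^{1+\alpha}(M,\End(E))$ with $F|_{\pl M}=\Id$.
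\end{theorem}

The statement in \cite{AGTU} assumes that $V_j\in W^{1,q}$ with $q>2$, and that
$\nabla_j$ is of class $C^r\cap W^{s,p}$ with $0<r<s$, $r+s>1$, $r\notin\mathbb{N}$ and
$sp>2n+2$. It is therefore contained in Theorem \ref{main}.

\subsection{Amplitudes with poles}
Let $\Phi=z^2/2$ and let $h>0$ be small. Our model is the harmonic function
\[
\frac2h\re\int_0^ze^{t^2/2h}\,dt\ \approx\
\frac{e^{\Phi/h}}{z}+\frac{e^{\bar\Phi/h}}{\bar z}.
\]
Its product with the harmonic function $e^{-\Phi/h}$ is bounded by $C/|z|$ and converges
weakly to the Cauchy kernel $1/z$. We construct solutions of $(L+V)u=0$ of the same shape,
\[
u\ \approx\ e^{\Phi/h}\frac az+e^{\bar\Phi/h}\frac b{\bar z},
\]
where $a$ is holomorphic and $b$ is anti-holomorphic with respect to $\nabla$, and
\emph{$a=b$ at the zeros of $z$}. Proposition \ref{cgo} is the precise statement.

Inserted in Green's formula, these solutions yield a map $F$ intertwining the
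$(0,1)$-parts of the two connections and a map $G$ intertwining their $(1,0)$-parts.
The condition $a=b$ then forces $F=G$ at the poles, which can be placed almost anywhere.
Once the connections agree, the same formula says that the difference of the potentials
has zero Cauchy transform. Only leading terms enter, and the errors need only tend to zero.

\subsection{Earlier work in two dimensions}
For planar domains, uniqueness for the conductivity equation is due to Nachman \cite{Na}
and, for bounded conductivities, to Astala-P\"aiv\"arinta \cite{AP}. Bukhgeim \cite{Bu}
identified general potentials by introducing quadratic phases. His result was extended to
$L^p$ potentials by Bl{\aa}sten-Imanuvilov-Yamamoto \cite{BIY} for $p>2$, by
Bl{\aa}sten-Tzou-Wang \cite{BTW} for $p>4/3$, and by C\^arstea-Wang \cite{CW} and
Feizmohammadi \cite{Fe} for $p>1$. Scalar operators with first order terms were treated,
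with partial data, by Imanuvilov-Uhlmann-Yamamoto \cite{IUY}. For planar systems,
Novikov-Santacesaria \cite{NS} recovered matrix potentials, and Imanuvilov-Yamamoto
\cite{IY} proved uniqueness up to gauge from partial data.

On Riemann surfaces, Guillarmou-Tzou identified potentials \cite{GT1} and connections on
line bundles \cite{GT2}. The proof for higher rank in \cite{AGTU}, the only earlier one we
know on a general surface, follows \cite{GT2}. It determines the coefficients on $\pl M$,
passes to an inverse problem for a Dirac system, and diagonalizes that system using a rough
Newlander-Nirenberg theorem. It then applies stationary phase, with the help of a density
theorem for holomorphic Morse functions, the Riemann-Roch theorem, and
$\mc{O}(h^{1/2+\varepsilon})$ bounds for oscillatory Cauchy operators. None of these steps
occurs below; in particular we neither use nor reprove the theorem of \cite{AGTU} on Dirac
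systems. That route also makes the curvature part of a potential which has to lie in
$W^{1,q}$, whereas here it may be a distribution.

Several ideas are borrowed. The quadratic phase and the successive inversion of $\pl$ and
$\bpl$ are Bukhgeim's. Holomorphic frames, their matching on $\pl M$ through an
orthogonality relation, and the use of Green's function to invert Cauchy-Riemann operators
come from \cite{GT2,AGTU}. Up to normalization, our solutions correspond to a component of
the Dirac solutions which those papers estimate as a remainder. What seems to be new is to
compute this component and use its poles. It takes the place of the averaging over the
critical point in \cite{BTW,CW}; a primitive of the potential is also central, in a
different way, in \cite{Fe}. Holomorphic functions without critical points appear as phases
in \cite{CLT}, and mollifying a coefficient at a scale depending on $h$ is a standard
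device, see \cite{To,KU}.

\medskip
Section \ref{sec1} states the classical facts that we use and inverts the Cauchy-Riemann
operators of a connection. Section \ref{sec2} constructs the solutions and proves
Theorem \ref{main}.

\section{Connections and $\bpl$ operators}\label{sec1}

Besides Green's function and the theorems of Sobolev, Rellich and Hardy, we use three
classical results.
\begin{itemize}
\item[(a)] A non-compact Riemann surface carries a holomorphic function without critical
points \cite{GN}.
\item[(b)] A holomorphic vector bundle on a non-compact Riemann surface is holomorphically
trivial \cite[Th.~30.4]{Fo}.
\item[(c)] For a smooth bounded domain $\Omega\subset\cc$, the Cauchy transform
$f\mapsto(\pi z)^{-1}*(1_\Omega f)$ is a right inverse of $\pl_{\bar z}$ on $\Omega$. It is
bounded from $L^p(\Omega)$ to $W^{1,p}_{\rm loc}(\cc)$ for $1<p<\infty$, and from
$C^\alpha(\overline\Omega)$ to $C^{1+\alpha}(\overline\Omega)$ \cite[Ch.~I]{Ve}.
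\end{itemize}

By attaching collars, we embed $M$ in the interior $N$ of a larger compact connected Riemann
surface with boundary. Using (a), fix a holomorphic $z:N\to\cc$ with $dz$ nowhere zero.
Although $z$ need not be injective, it is a coordinate near each point. Hence $\pl:=\pl_z$
and $\bpl:=\pl_{\bar z}$ are globally defined, and the metric is $\lambda|dz|^2$ with
$\lambda>0$. From now on integrals are taken against $\frac i2dz\wedge d\bar z$, and
$\|\cdot\|_p$ is the norm of $L^p(M)$. Hermitian products are linear in the first variable.

Since $M$ retracts onto a graph, $E$ has a smooth unitary frame. In this frame
\[
\nabla=d+A\,d\bar z+B\,dz,\qquad B=-A^*\in C^\alpha(M,\cc^{n\times n}).
\]
Set $\bD:=\bpl+A$, $D:=\pl+B$ and $Q:=\lambda V/2$. The right side of \eqref{green} is twice
\[
\mc{E}(u,v):=\int_M\cjg\bD u,\bD v\cjd+\cjg Du,Dv\cjd+\cjg Qu,v\cjd,
\]
so the equation $(L+V)u=0$ reads
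\begin{equation}\label{eq}
(D\bD+\bD D)u=Qu.
\end{equation}

Let $\mc{G}(x,y)$ be the Dirichlet Green's function of $\pl\bpl$ on $N$, and let
$K(x,y):=\pl_x\mc{G}(x,y)$. Off the diagonal, $K$ is smooth, and holomorphic in $x$. Near
the diagonal it differs from $\pi^{-1}(z(x)-z(y))^{-1}$ by a smooth function. By (c) and a
partition of unity, the operators
\[
Tf(x):=\int_MK(x,y)f(y)\,dy,\qquad T^tf(y):=\int_MK(x,y)f(x)\,dx
\]
are bounded from $L^p(M)$ to $W^{1,p}_{\rm loc}(N)$ for $1<p<\infty$, and from $C^\alpha(M)$
to $C^{1+\alpha}(M)$. On $M$ we have $\bpl T=\Id$ and $\pl\bar T=\Id$, where $\bar T$ has
kernel $\bar K$.

\begin{lemma}\label{support}
Let $f\in L^\infty(M)$ and suppose that $w:=-T^tf$ vanishes on $N\setminus M$. Then
$\bpl w=f$ on $M$ and $w|_{\pl M}=0$.
\end{lemma}
\begin{proof}
For $\varphi\in C_0^\infty(N)$, the definition of $\mc{G}$ gives
$\int_Nw\,\pl\bpl\varphi=-\int_Mf\,\pl\varphi$. Thus $\bpl w-1_Mf$ is anti-holomorphic on
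$N$. It vanishes outside $M$, hence everywhere. Finally $w$ is continuous on $N$, so it
vanishes on $\pl M$.
\end{proof}

\begin{lemma}\label{frame}
There is $P\in C^{1+\alpha}(M,GL_n(\cc))$ with $\bD P=0$. The matrix $R:=(P^*)^{-1}$
satisfies $DR=0$.
\end{lemma}
\begin{proof}
Extend $A$ to a $C^\alpha$ function on $N$, and cover $N$ by small coordinate discs $U_i$.
The Cauchy transform $T_i$ of $U_i$ has small norm on $L^\infty$, so $P_i=\Id-T_i(AP_i)$ has
a solution uniformly close to $\Id$. By (c), $\bD P_i=0$ and $P_i$ lies in every $W^{1,p}$,
hence in $C^\alpha$, hence in $C^{1+\alpha}$. The cocycle $P_i^{-1}P_j$ is holomorphic, so by
(b) it equals $H_iH_j^{-1}$ with $H_i$ holomorphic and invertible on $U_i$. Put $P=P_iH_i$ on
$U_i$. The adjoint of $\bpl P=-AP$ is $\pl P^*=P^*B$, which gives $DR=0$.
\end{proof}

It follows that $S:=PTP^{-1}$ and $S':=R\bar TR^{-1}$ are right inverses of $\bD$ and $D$,
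bounded from $L^p(M)$ to $W^{1,p}(M)$ for $1<p<\infty$.

We call $y\in N$ a \emph{centre} if $z(y)\notin z(\pl M)$. Centres are dense in $N$, because
$z$ is an open map and $z(\pl M)$ has measure zero. Whenever a centre $y$ is chosen, we
replace $z$ by $z-z(y)$, which changes none of the operators above. Then
\[
Z:=\{x\in M\ ;\ z(x)=0\}
\]
is a finite, possibly empty, set of interior points. Constants may depend on the centre.

\begin{lemma}\label{hardy}
One has $\|Sf\|_4\le C\|zf\|_4$ for all $f\in L^4(M,\cc^n)$.
\end{lemma}
\begin{proof}
It suffices to treat $T$. Since $4/3<2$, Hardy's inequality
$\|\psi/z\|_{4/3}\le C\|\psi\|_{W^{1,4/3}}$ holds on $M$. For $\varphi\in L^{4/3}(M)$ we get
\[
\Big|\int_M\varphi\,Tf\Big|=\Big|\int_Mf\,T^t\varphi\Big|
\le\|zf\|_4\,\|z^{-1}T^t\varphi\|_{4/3}\le C\|zf\|_4\,\|\varphi\|_{4/3}.\qedhere
\]
\end{proof}

A pair $a,b\in C^1(M,\cc^n)$ will be called \emph{admissible} for $\nabla$ if
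\[
\bD a=0,\qquad Db=0,\qquad a=b\ \text{ on }Z.
\]
For each zero $x\in N$ of $z$, the function
\begin{equation}\label{chi}
\chi_x:=\pi zK(\cdot,x)
\end{equation}
is holomorphic on $N$, equals $1$ at $x$, and vanishes at the other zeros of $z$. Given
vectors $(c_x)_{x\in Z}$, the pair
\[
a=\sum_{x\in Z}\chi_xP\,P(x)^{-1}c_x,\qquad b=\sum_{x\in Z}\bar\chi_xR\,R(x)^{-1}c_x
\]
is admissible, with $a(x)=b(x)=c_x$. So admissible pairs take arbitrary values on $Z$, and
every $C^1$ solution of $Db=0$ is the second member of an admissible pair.

\section{Identification for connection Laplacians}\label{sec2}

We construct the solutions in \S\ref{sec:cgo}, for one operator and a fixed centre. They are
applied to the connection in \S\ref{sec:conn} and to the potential in \S\ref{sec:pot}.

\subsection{Complex geometric optics with poles}\label{sec:cgo}
For $0<h<1$, set
\[
\Phi:=\frac{z^2}2,\qquad \omega:=e^{(\bar\Phi-\Phi)/h},\qquad \mu:=|z|+\sqrt h,\qquad
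\sigma:=\frac2h\,e^{-\Phi/h}\re\int_0^ze^{t^2/2h}\,dt.
\]
Directly from the definitions, $|\omega|=1$ and
\begin{equation}\label{sigma}
(h\pl+z)\sigma=1,\qquad h\bpl\sigma=\omega,\qquad \bar\omega\sigma=\bar\sigma.
\end{equation}
Constants below are independent of $h$, limits are taken as $h\to0$, and $\wto$ denotes weak
convergence.

\begin{lemma}\label{erf}
We have $|\sigma|\le6/\mu$. Moreover $\sigma\wto1/z$ in $L^p(M)$ for $1<p<2$, and
$\omega\to0$ weak-$*$ in $L^\infty(M)$.
\end{lemma}
\begin{proof}
As a function of $z\in\cc$, $|\sigma|$ is invariant under $z\mapsto-z$ and $z\mapsto\bar z$.
We may thus take $z=x_1+ix_2\ne0$ with $x_1,x_2\ge0$. The integral of $e^{t^2/2h}$ along the
imaginary axis has no real part, so we need only integrate on the segment $t=z+(i-1)s$,
$0\le s\le x_1$, which joins $z$ to that axis. There
$\re(t^2-z^2)=-2s(x_1+x_2)\le-2s|z|$, whence
\[
|\sigma|\le\frac{2\sqrt2}h\int_0^{x_1}e^{-s|z|/h}\,ds
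\le3\min\Big(\frac{|z|}h,\frac1{|z|}\Big)\le\frac6\mu.
\]
In particular $\sigma$ is bounded in $L^p(M)$ for $p<2$. By \eqref{sigma}, $z\sigma\to1$ and
$\omega\to0$ as distributions, and the two weak limits follow.
\end{proof}

Next we factor the equation. One has $\bD D-D\bD=\bpl B-\pl A+[A,B]$, so \eqref{eq} is
equivalent to
\[
D\bD u=(\pl\Gamma)u,\qquad
\Gamma:=\tfrac12\big(A-\bpl\bar TB+\bar T(Q-[A,B])\big)\in C^\alpha(M).
\]
Here $(\pl\Gamma)u$ means $\pl(\Gamma u)-\Gamma\pl u$. The underlying identity of operators
holds for smooth $u$, and extends to $u\in H^1$ by density. Extending $\Gamma$ beyond $M$ and
mollifying at scale $\sqrt h$, we write $\Gamma=\Gamma^\sharp+\Gamma^\flat$ with
$\Gamma^\sharp$ smooth and $|\Gamma^\flat|+\sqrt h\,|d\Gamma^\sharp|\le Ch^{\alpha/2}$. With
$Y:=\pl\Gamma^\sharp-B\Gamma^\flat$, the equation becomes
\begin{equation}\label{factor}
D(\bD u-\Gamma^\flat u)=Yu-\Gamma^\flat\pl u,\qquad\text{where }\
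|\Gamma^\flat|\le Ch^{\alpha/2},\quad h|Y|\le Ch^{\alpha/2}\mu.
\end{equation}

We look for a solution of the form
\[
u=e^{\Phi/h}m,\qquad m=\sigma g+k,\qquad g,k\in W^{1,4}(M,\cc^n).
\]
It is enough to solve
\begin{equation}\label{system}
\left\{\begin{aligned}
\bD k&=\Gamma^\flat m-\sigma\bD g,\\
Dg&=\bar\omega\big(hYm-\Gamma^\flat(h\pl+z)m\big).
\end{aligned}\right.
\end{equation}
Indeed, since $h\bpl\sigma=\omega$, the first line says that
$\bD u-\Gamma^\flat u=h^{-1}e^{\bar\Phi/h}g$, and the second line is then \eqref{factor}.

Give the pairs $(g,k)$ the norm
\[
\|(g,k)\|:=\|g\|_{W^{1,4}}+\|k\|_4+\sqrt h\,\|dk\|_4.
\]
By \eqref{sigma},
\begin{equation}\label{dm}
(h\pl+z)m=g+zk+h(\sigma\pl g+\pl k),\qquad
\bar\omega h\bpl m=g+\bar\omega h(\sigma\bpl g+\bpl k).
\end{equation}
In each formula the last term has $L^4$ norm at most $C\sqrt h\,\|(g,k)\|$, because
$|\sigma|\le6/\sqrt h$. Lemmas \ref{erf} and \ref{hardy} therefore give
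\begin{equation}\label{bounds}
\|\mu m\|_4+\|(h\pl+z)m\|_4\le C\|(g,k)\|,\qquad \|(0,Sf)\|\le C\|\mu f\|_4.
\end{equation}
Define a linear operator on pairs by
\[
\mc{R}_h(g,k):=\big(\eta,\ S(\Gamma^\flat m-\sigma\bD\eta)\big),\qquad
\eta:=S'\big[\bar\omega\big(hYm-\Gamma^\flat(h\pl+z)m\big)\big].
\]
The bounds in \eqref{factor} and \eqref{bounds} show that
$\|\eta\|_{W^{1,4}}\le Ch^{\alpha/2}\|(g,k)\|$. As $\mu|\sigma|\le6$, the same bound holds
for $\|\mu(\Gamma^\flat m-\sigma\bD\eta)\|_4$. Hence $\mc{R}_h$ has norm
$\mc{O}(h^{\alpha/2})$, and \eqref{system} can be solved by a Neumann series, as follows.

\begin{prop}\label{cgo}
Let $(a,b)$ be admissible for $\nabla$. For small $h$, there are solutions
$u=u_h\in W^{1,4}(M,\cc^n)$ of $(L+V)u=0$ such that
\begin{gather}
e^{-\Phi/h}u\wto a/z,\qquad e^{-\bar\Phi/h}u\wto b/\bar z
\qquad\text{in }L^p,\ 1<p<2,\label{weak}\\
he^{-\Phi/h}\pl u\to a,\qquad he^{-\bar\Phi/h}\bpl u\to b,\qquad he^{-\Phi/h}u\to0
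\qquad\text{in }L^4.\label{strong}
\end{gather}
If $b=0$, then $e^{-\Phi/h}u\to a/z$ in the norm of $L^{2+\alpha}$.
\end{prop}
\begin{proof}
Since $a=b$ on $Z$, the function $(a-b)/z$ is bounded and has gradient $\mc{O}(1/|z|)$. Thus
\[
a_0:=(a-b)/z+S(z^{-1}\bD b)
\]
belongs to $W^{1,3/2}$, and $\bD a_0=0$. In fact $a_0\in W^{1,4}(M)$. This holds in the
interior because $P^{-1}a_0$ is holomorphic, and near $\pl M$ because $z$ has no zero there
and $K$ is smooth off the diagonal. Put
\[
k_0:=a_0-S(\sigma\bD b)=(a-b)/z+S\big((z^{-1}-\sigma)\bD b\big).
\]
Then $\bD k_0=-\sigma\bD b$, and $\|(b,k_0)\|\le C$ by \eqref{bounds}. The operator
$S:L^{3/2}\to L^4$ is compact by Rellich's theorem, so Lemma \ref{erf} shows that
$k_0\to(a-b)/z$ in $L^4$.

Let $(g,k):=(\Id-\mc{R}_h)^{-1}(b,k_0)$. Applying $D$ and $\bD$ to the two components of
$(g,k)=(b,k_0)+\mc{R}_h(g,k)$ gives \eqref{system}. Moreover
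\[
\|(g,k)\|\le C,\qquad \|g-b\|_\infty\le Ch^{\alpha/2},\qquad k\to(a-b)/z\ \text{ in }L^4.
\]
Now \eqref{weak} follows from Lemma \ref{erf}, because $e^{-\Phi/h}u=\sigma g+k$ and
$e^{-\bar\Phi/h}u=\bar\sigma g+\bar\omega k$. The first two quantities in \eqref{strong} are
those computed in \eqref{dm}, so they tend to $a$ and $b$. The third is $hm$, which is
$\mc{O}(\sqrt h)$ in $L^4$ by \eqref{bounds}. Finally, if $b=0$, then
\[
|\sigma g|\le Ch^{\alpha/2}/\mu\le Ch^{\alpha/4}|z|^{\alpha/2-1}.
\]
This tends to $0$ in $L^{2+\alpha}$, since $(1-\alpha/2)(2+\alpha)<2$.
\end{proof}

We also need the opposite phase. Replacing $z$ by $iz$ turns $\Phi,\pl,\bpl$ into
$-\Phi,-i\pl,i\bpl$ and leaves the admissible pairs unchanged. Apply the proposition to $iz$
and $V^*$, and multiply the solutions by $i$. For each admissible pair $(a',b')$ this gives
solutions of $(L+V^*)v=0$ such that, in the same spaces as before,
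\begin{equation}\label{opposite}
e^{\Phi/h}v\wto\frac{a'}z,\qquad e^{\bar\Phi/h}v\wto-\frac{b'}{\bar z},\qquad
he^{\Phi/h}\pl v\to-a',\qquad he^{\bar\Phi/h}\bpl v\to b'.
\end{equation}

\subsection{Recovering the connection}\label{sec:conn}
Assume now the hypotheses of Theorem \ref{main}. Objects attached to $(\nabla_j,V_j)$ carry
the index $j$, and we write
\[
\mathsf A:=A_1-A_2,\qquad \mathsf B:=B_1-B_2=-\mathsf A^*.
\]
Let $u,v\in H^1$ solve $(L_1+V_1)u=0$ and $(L_2+V_2^*)v=0$. There is a solution of
$(L_2+V_2)\tilde u=0$ with the same Cauchy data as $u$. By \eqref{green},
$\mc{E}_1(u,v)=\mc{E}_2(\tilde u,v)$, and this equals $\mc{E}_2(u,v)$ because
$u-\tilde u\in H_0^1$. Expanding $\mc{E}_1-\mc{E}_2$, we obtain the usual integral identity
\begin{equation}\label{identity}
\int_M\cjg\mathsf Au,\bpl v\cjd-\cjg\mathsf A\pl u,v\cjd
+\cjg\mathsf Bu,\pl v\cjd-\cjg\mathsf B\bpl u,v\cjd+\cjg Hu,v\cjd=0,
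\end{equation}
where $H$ is a bounded matrix function, equal to $Q_1-Q_2$ if $\nabla_1=\nabla_2$.

\begin{lemma}\label{limit}
For any centre, if $(a,b)$ is admissible for $\nabla_1$ and $(a',b')$ is admissible for
$\nabla_2$, then
\begin{equation}\label{key}
\int_M\frac{\cjg\mathsf Aa,b'\cjd}z=\int_M\frac{\cjg\mathsf Bb,a'\cjd}{\bar z}.
\end{equation}
\end{lemma}
\begin{proof}
Take $u$ from Proposition \ref{cgo} and $v$ from \eqref{opposite}, and multiply
\eqref{identity} by $h$. We distribute the exponentials by means of
\[
\cjg\xi,\xi'\cjd=\cjg e^{-\Phi/h}\xi,e^{\bar\Phi/h}\xi'\cjd
=\cjg e^{-\bar\Phi/h}\xi,e^{\Phi/h}\xi'\cjd,
\]
using the first form in the terms with $\mathsf A$ or $H$, and the second in those with
$\mathsf B$. Each term then pairs a factor converging in the norm of $L^4$ with one
converging weakly in $L^{4/3}$. The first two terms each tend to the left side of
\eqref{key}, the next two each tend to minus the right side, and the last tends to $0$.
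\end{proof}

\begin{prop}\label{connection}
There is a unitary $F\in C^{1+\alpha}(M,\End(E))$ with $F|_{\pl M}=\Id$ and
$\nabla_2F=F\nabla_1$.
\end{prop}
\begin{proof}
First take a centre $y\in N\setminus M$ and vectors $c,c'\in\cc^n$. The pair
$(\chi_yP_1c,0)$ is admissible for $\nabla_1$, since $\chi_y$ vanishes on $Z$. Complete
$b'=R_2c'$ to an admissible pair for $\nabla_2$. As $R_2^*=P_2^{-1}$, the formulas
\eqref{key} and \eqref{chi} give
\[
T^t(P_2^{-1}\mathsf AP_1)(y)=0.
\]
By continuity this holds on all of $N\setminus M$. Lemma \ref{support} provides $w$, lying in
$W^{1,p}(M)$ for all $p<\infty$, with $\bpl w=P_2^{-1}\mathsf AP_1$ and $w|_{\pl M}=0$. Then
$F:=\Id+P_2wP_1^{-1}$ satisfies
\begin{equation}\label{F}
\bpl F=FA_1-A_2F,\qquad F|_{\pl M}=\Id.
\end{equation}
Exchange the indices $1$ and $2$ in this construction, and let $G$ be the adjoint of the
resulting matrix. It satisfies
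\begin{equation}\label{G}
\pl G=GB_1-B_2G,\qquad G|_{\pl M}=\Id.
\end{equation}

Now take a centre $y\in M$, and any pairs as in Lemma \ref{limit}. From \eqref{F} and
\eqref{G} we get $\bD_2((F-\Id)a)=\mathsf Aa$ and $D_2((G-\Id)b)=\mathsf Bb$. Since
$\nabla_2$ is Hermitian and $D_2b'=\bD_2a'=0$, it follows that
\[
\cjg\mathsf Aa,b'\cjd=\bpl\cjg(F-\Id)a,b'\cjd,\qquad
\cjg\mathsf Bb,a'\cjd=\pl\cjg(G-\Id)b,a'\cjd.
\]
For $\varphi\in W_0^{1,4}(M)$ we have Cauchy's formula
$\int_Mz^{-1}\bpl\varphi=-\pi\sum_{x\in Z}\varphi(x)$. Together with its conjugate, it turns
\eqref{key} into
\[
\sum_{x\in Z}\cjg(F-\Id)a,b'\cjd(x)=\sum_{x\in Z}\cjg(G-\Id)b,a'\cjd(x).
\]
On $Z$ we have $a=b$ and $a'=b'$, and these values are arbitrary. Hence $F(y)=G(y)$. Centres
being dense, $F=G$ on $M$.

Writing $\nabla_j=d+X_j$, we can now combine \eqref{F} and \eqref{G} into $dF=FX_1-X_2F$.
This means that $\nabla_2F=F\nabla_1$, and it shows that $F\in C^{1+\alpha}$. Since the $X_j$
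are skew-Hermitian, $U:=F^*F-\Id$ satisfies $dU=UX_1-X_1U$. Along any path this is a linear
ordinary differential equation, and $U|_{\pl M}=0$. Thus $U=0$ and $F$ is unitary.
\end{proof}

\subsection{Recovering the potential}\label{sec:pot}
Replace $(\nabla_2,V_2)$ by $(F^{-1}\nabla_2F,F^{-1}V_2F)$, which has the same Cauchy data.
The following statement then completes the proof of Theorem \ref{main}.

\begin{prop}
If $\nabla_1=\nabla_2$ and $\mc{C}_{L_1+V_1}=\mc{C}_{L_2+V_2}$, then $V_1=V_2$.
\end{prop}
\begin{proof}
The identity \eqref{identity} reduces to
\[
\int_M\big\cjg(Q_1-Q_2)e^{-\Phi/h}u,\ e^{\bar\Phi/h}v\big\cjd=0.
\]
Let $P,R$ be frames for the common connection, let $y\in N$ be any centre, and let
$c,c'\in\cc^n$. Choose $u$ with the admissible pair $(z\chi_yPc,0)$, and $v$ with
$b'=Rc'$. Then $e^{-\Phi/h}u\to\chi_yPc$ in the norm of $L^{2+\alpha}$, while
$e^{\bar\Phi/h}v\wto-Rc'/\bar z$ in the dual space. By \eqref{chi}, the limit of the identity
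is
\[
T^t\big(P^{-1}(Q_1-Q_2)P\big)(y)=0.
\]
By continuity this holds for every $y\in N$, and Lemma \ref{support} gives $Q_1=Q_2$.
\end{proof}

\end{document}
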